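\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dg}{dg}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Periodic modules, bounded direct systems and the cardinal $\aleph_\omega$}
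\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bazzoni, Cort\'es-Izurdiaga and Estrada proved that a module $M$ admitting an exact sequence $0\to M\to C\to M\to 0$ with $C$ cotorsion is itself cotorsion. We prove a periodicity theorem for both classes of a hereditary cotorsion pair, under a hypothesis which concerns only a generating set. It contains their theorem and that of Benson and Goodearl, and it proves Positselski's conjecture on flaprojective modules. We then show that the hypothesis cannot be removed and that the cardinal bound in it is optimal, and we disprove Positselski's conjecture on relatively cotorsion modules. Finally, we answer the two questions of Bazzoni, Cort\'es-Izurdiaga and Estrada. There is a commutative ring over which a flat Gorenstein projective module need not be projective, and an absolutely pure Gorenstein injective module need not be injective.
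\end{abstract}

\maketitle

\section*{Introduction}

All rings are associative and unital, and modules are right modules unless we say otherwise. We work in ZFC.

Given a class of modules $\C$, a module $M$ is \emph{$\C$-periodic} if there is an exact sequence $0\to M\to C\to M\to 0$ with $C\in\C$. A periodicity theorem gives conditions which force such an $M$ to lie in $\C$. Benson and Goodearl \cite{BG} proved that a flat module which is periodic with respect to the projective modules is projective. Bazzoni, Cort\'es-Izurdiaga and Estrada \cite{BCE} proved that any module which is periodic with respect to the cotorsion modules is cotorsion. They deduced this from a statement on hereditary cotorsion pairs $(\A,\B)$: if $\A$ is closed under pure epimorphic images and $M$ is $\B$-periodic, then ${}^\perp M\cap\A$ is closed under direct limits \cite[Theorem 3.7]{BCE}.

Both theorems have since been extended. For the right-hand class $\B$ there are the results of Positselski and \v S\v tov\'\i\v cek \cite{PS} and of Positselski \cite{Pgen}, in which $\A$ is closed under direct limits. For the left-hand class there are those of \v Saroch and \v S\v tov\'\i\v cek \cite{SS}, of Bazzoni, Hrbek and Positselski \cite{BHP}, of Positselski \cite{Pgen} and of Kaperonis and Golfis \cite{KG}, which deal with classes filtered by small modules. Many cotorsion pairs are of neither kind. The first aim of this paper is a theorem which reaches these pairs and treats both classes.

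Let $\A_d$ be the class of modules $X$ with $\Ext^i_R(X,B)=0$ for all $i>d$ and $B\in\B$. We call a direct system in $\A$ \emph{$d$-bounded} if the limit of each of its directed subsystems lies in $\A_d$. A module is \emph{strongly $\mu$-presented} if it has a resolution by free modules of rank at most $\mu$. The following is proved in Section \ref{s:main}.

\begin{thm}\label{i:main}
Let $(\A,\B)$ be a hereditary cotorsion pair, let $n,d<\omega$, and let $\cS\subseteq\A$ be a class of strongly $\aleph_n$-presented modules. Suppose that $(\A,\B)$ is generated by a set of modules, each of which is the limit of a $d$-bounded direct system in $\cS$. Then:
\begin{enumerate}
\item Every $\B$-periodic module in $\cS^\perp$ belongs to $\B$.
\item Every $\A$-periodic module which is a direct limit of modules in $\cS$ belongs to $\A$.
\end{enumerate}
\end{thm}

When $\cS$ consists of the finitely generated free modules, (1) for the flat cotorsion pair is the theorem of \cite{BCE}, and (2) for the projective cotorsion pair is the theorem of \cite{BG}. The two halves of \cite[Theorem 0]{Pgen} are the cases in which the pair is generated by $\cS$ itself, or by all direct limits of modules in $\cS$. Part (1) comes from a sharpening of \cite[Theorem 3.7]{BCE} that needs no restriction on the size of the modules (Theorem \ref{t:right}). For part (2) we restrict the periodic sequence to an elementary submodel $N$, which need not include $R$ as a subset, and extend scalars from $R\cap N$ back to $R$. For other uses of elementary submodels in approximation theory, see Cox \cite{Cox}.

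Our main application concerns a ring homomorphism $R\to A$. Following Positselski \cite{Prel}, an $A$-module is \emph{$A/R$-flaprojective} if it is left orthogonal to all $A$-modules that are cotorsion over $R$. If $A_R$ is projective, an $A$-module is \emph{$A/R$-cotorsion} if it is right orthogonal to all flat $A$-modules that are projective over $R$. He conjectured a periodicity theorem for each of these classes \cite[Conjectures 0.1 and 0.2]{Prel}. The first conjecture is true and the second is false (Corollary \ref{c:flapro} and Theorem \ref{t:relcot}).

\begin{thm}\label{i:conj}
\begin{enumerate}
\item For every ring homomorphism $R\to A$, an acyclic complex of $A/R$-flaprojective modules with flat cycles has $A/R$-flaprojective cycles.
\item There are rings $R\subseteq A$, with $A_R$ projective, and an acyclic complex of $A/R$-cotorsion modules whose cycles are not all $A/R$-cotorsion.
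\end{enumerate}
\end{thm}

One would like to drop boundedness from Theorem \ref{i:main}, at least for cotorsion pairs generated by flat modules. The next result (Theorem \ref{t:sharp}) shows that this is impossible in either part. It also shows that $\aleph_n$ cannot be replaced by $\aleph_\omega$ in part (2).

\begin{thm}\label{i:sharp}
Over a suitable Boolean ring of cardinality $\aleph_\omega$ there is a hereditary cotorsion pair $(\A,\B)$, generated by a set of strongly $\aleph_\omega$-presented flat modules, which admits both a $\B$-periodic module outside $\B$ and a flat $\A$-periodic module outside $\A$.
\end{thm}

The last section is about Gorenstein modules. It is shown in \cite{BCE} that flat strongly Gorenstein projective modules are projective, and that absolutely pure strongly Gorenstein injective modules are injective. Questions 2.8 and 3.12 of that paper ask whether the word ``strongly'' can be omitted. Both answers are negative (Theorem \ref{t:gor}).

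\begin{thm}\label{i:gor}
There is a ring of cardinality $\aleph_\omega$ which has a flat Gorenstein projective module that is not projective, and an absolutely pure Gorenstein injective module that is not injective. It can be chosen commutative, and it can also be chosen two-sided coherent.
\end{thm}

The counterexamples build on two recent papers. Zhang \cite{Zha} found a Gorenstein projective module that is not Gorenstein flat, by tensoring an acyclic complex with a resolution supplied by a vanishing theorem of Dicks, Kropholler, Leary and Thomas \cite{DKLT}. Dai and Hu \cite{DH} found a strongly Gorenstein injective module that is not Ding injective, by constructing a von Neumann regular ring $D$ with $\Ext^*_D(E,D)=0$ for all injective $E$. The first module is not flat and the second is not absolutely pure, so they do not settle the two questions. We use Zhang's tensor product device and the ring of Dai and Hu. To these we add a splitting theorem for locally projective modules (Theorem \ref{t:local}), an extension of the Dai--Hu vanishing theorem to more general coefficients (Theorem \ref{t:selectors}), and a one-sided acyclic complex of flat modules over a commutative ring which is not pure (Example \ref{e:comm}).

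\section{Preliminaries}

\subsection{Cotorsion pairs}
Orthogonal classes $\C^\perp$ and ${}^\perp\C$ are taken with respect to $\Ext^1_R$. A cotorsion pair $(\A,\B)$ is \emph{generated} by $\G$ if $\B=\G^\perp$. It is \emph{hereditary} if $\Ext^i_R(A,B)=0$ for all $A\in\A$, $B\in\B$ and $i\geq1$, that is, if $\A=\A_0$. This holds if $\B$ is closed under cokernels of monomorphisms, or if a generating class is closed under syzygies \cite[Lemma 5.24 and Corollary 5.25]{GT}.

A module is \emph{filtered} by a class $\C$ if it is the union of a continuous well-ordered chain of submodules, starting at $0$, whose nonzero consecutive factors are isomorphic to modules in $\C$. We need two standard facts.
\begin{itemize}
\item (Eklof's Lemma \cite[Lemma 6.2]{GT}, with dimension shifting.) For a module $Y$ and $i\geq1$, the class of all $X$ with $\Ext^i_R(X,Y)=0$ is closed under filtrations. In particular, so is $\A_d$.
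\item If $(\A,\B)$ is generated by a set $\G$, then it is complete, and each module in $\A$ is a direct summand of a module filtered by $\G\cup\{R\}$ \cite[Theorem 6.11 and Corollary 6.14]{GT}.
\end{itemize}
Every flat module is a direct limit of finitely generated free modules, and the pair (flat, cotorsion) is generated by a set \cite{BBE}. Countably presented flat modules have projective dimension at most $1$. If $|R|\le\aleph_n$, all flat modules have projective dimension at most $n+1$ \cite{GJ}.

\subsection{Complexes and periodic modules}
Complexes are indexed homologically, and $Z_jX=\Ker(X_j\to X_{j-1})$. Tensor products of complexes are totalized by sums, and Hom complexes by products. If $X$ is acyclic, then $\bigoplus_jZ_jX$ is periodic with middle term $\bigoplus_jX_j$, and $\prod_jZ_jX$ is periodic with middle term $\prod_jX_j$. As in \cite{BCE}, this lets us pass between periodic modules and cycles of acyclic complexes.

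The next lemma is immediate from the long exact sequences of $\Ext$; compare \cite[Lemmas 3.1 and 3.2]{BCE}.

\begin{lem}\label{l:shift}
Let $(\A,\B)$ be a hereditary cotorsion pair, let $0\to M\to C\to M\to0$ be exact, and let $i>d\geq0$.
\begin{enumerate}
\item If $C\in\B$ and $X\in\A_d$, then $\Ext^i_R(X,M)\cong\Ext^{i+1}_R(X,M)$.
\item If $C\in\A_d$ and $B\in\B$, then $\Ext^i_R(M,B)\cong\Ext^{i+1}_R(M,B)$. Hence $M\in\A_d$ as soon as $M\in\A_e$ for some $e<\omega$.
\end{enumerate}
\end{lem}

\subsection{Gorenstein modules}
An acyclic complex $X$ of projective modules is \emph{totally acyclic} if $\Hom_R(X,P)$ is acyclic for all projective $P$, and its cycles are called \emph{Gorenstein projective}. If one cycle of such a complex is projective, the complex is contractible. Indeed, $0\to Z_jX\to X_j\to Z_{j-1}X\to0$ splits when either end is projective, because the cycles are left orthogonal to the projective modules. Dually one defines totally acyclic complexes of injective modules and \emph{Gorenstein injective} modules, and the dual remark holds. A module $M$ is \emph{absolutely pure} if $\Ext^1_R(L,M)=0$ for all finitely presented $L$.

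\section{Periodic modules and bounded direct systems}\label{s:main}

In this section $(\A,\B)$ is a hereditary cotorsion pair. If $(X_i)_{i\in I}$ is a direct system and $J\subseteq I$ is a (nonempty) directed subset, we write $X_J=\varinjlim_{i\in J}X_i$.

\begin{defn}
The system $(X_i)_{i\in I}$ is \emph{$d$-bounded} if $X_i\in\A$ for all $i\in I$, and $X_J\in\A_d$ for all directed $J\subseteq I$.
\end{defn}

A direct system $(X_\alpha)_{\alpha<\lambda}$ indexed by an ordinal is \emph{continuous} if $X_\beta=\varinjlim_{\alpha<\beta}X_\alpha$ for each limit ordinal $\beta<\lambda$. The filtration in the following proof goes back to the proof of \cite[Theorem 3.7]{BCE}; see also \cite{PS}.

\begin{lem}\label{l:chain}
Let $\lambda$ be a limit ordinal and $(X_\alpha)_{\alpha<\lambda}$ a continuous system with limit $X$. If $\Ext^i_R(X_\alpha,Y)=0$ for all $\alpha<\lambda$ and $i>d$, then $\Ext^i_R(X,Y)=0$ for all $i>d+1$.
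\end{lem}

\begin{proof}
For $\beta\le\lambda$ put $S_\beta=\bigoplus_{\alpha<\beta}X_\alpha$ and $L_\beta=\varinjlim_{\alpha<\beta}X_\alpha$, with $L_0=0$. Let $K_\beta$ be the kernel of the epimorphism $S_\beta\to L_\beta$. The $K_\beta$ form a continuous chain. The projection $S_\beta\oplus X_\beta\to S_\beta$ maps $K_{\beta+1}$ isomorphically onto $S_\beta$ and is the identity on $K_\beta$, so $K_{\beta+1}/K_\beta\cong L_\beta$. By continuity, each $L_\beta$ with $0<\beta<\lambda$ is one of the $X_\alpha$. By Eklof's Lemma, $\Ext^i_R(K_\lambda,Y)=0=\Ext^i_R(S_\lambda,Y)$ for $i>d$. Now use the exact sequence $0\to K_\lambda\to S_\lambda\to X\to0$.
\end{proof}

An infinite directed set $J$ is the union of a continuous chain of directed subsets $J_\alpha$ of smaller cardinality \cite[Lemma 1.6]{AR}. The modules $X_{J_\alpha}$ then form a continuous system with limit $X_J$. A finite directed set has a largest element. So Lemma \ref{l:chain} and induction on $n$ give the following version of a theorem of Goblot \cite{Gob}.

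\begin{lem}\label{l:small}
A direct system in $\A$ indexed by a set of cardinality at most $\aleph_n$ is $(n+1)$-bounded.
\end{lem}

We can now treat the right-hand class. If $\A$ is closed under pure epimorphic images, then every direct system in $\A$ is $0$-bounded, so the next result contains \cite[Theorem 3.7]{BCE}.

\begin{thm}\label{t:right}
Let $M$ be a $\B$-periodic module, and let $(X_i)_{i\in I}$ be a $d$-bounded system of modules in ${}^\perp M$. If its limit $X$ belongs to $\A$, then $X\in{}^\perp M$.
\end{thm}

\begin{proof}
We show by induction on $|J|$ that $\Ext^j_R(X_J,M)=0$ for all $j>d$ and all directed $J\subseteq I$. If $J$ is finite, then $X_J\in\A\cap{}^\perp M$, and Lemma \ref{l:shift}(1) applies. If $J$ is infinite, the inductive hypothesis and Lemma \ref{l:chain} give the vanishing for $j>d+1$. Since $X_J\in\A_d$, Lemma \ref{l:shift}(1) gives it for $j=d+1$ as well. Finally $X\in\A_0$, so $\Ext^1_R(X,M)\cong\Ext^{d+1}_R(X,M)=0$.
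\end{proof}

For the left-hand class we have to approximate the periodic sequence itself. Let $\mu$ be an infinite cardinal. Let $H(\chi)$ be the set of all sets of hereditary cardinality less than $\chi$, where $\chi>\mu$ is regular and so large that $H(\chi)$ contains the objects under discussion. Let $N$ be an elementary submodel of $(H(\chi),\in)$ with $R\in N$ and $\mu\cup\{\mu\}\subseteq N$. Then $R\cap N$ is a subring of $R$, and $X\cap N$ is an $(R\cap N)$-module for each module $X\in N$. We set
\[
X^N=(X\cap N)\otimes_{R\cap N}R .
\]
This is functorial for homomorphisms belonging to $N$. By elementarity, an exact sequence belonging to $N$ remains exact when its terms are intersected with $N$.

\begin{lem}\label{l:model}
Let $(X_i)_{i\in I}$ be a direct system of strongly $\mu$-presented modules with limit $X$. Suppose that the system and its limit cone belong to $N$. Then $I\cap N$ is directed, $X^N\cong X_{I\cap N}$, and $\Tor_1^{R\cap N}(X\cap N,R)=0$.
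\end{lem}

\begin{proof}
Let $i\in I\cap N$. By elementarity, $N$ contains a free resolution $L$ of $X_i$ together with bases of cardinality at most $\mu$. These bases are subsets of $N$, because $\mu\cup\{\mu\}\subseteq N$. The coordinates of an element of $L_j\cap N$ lie in $N$, so $L_j\cap N$ is free over $R\cap N$ on the same basis. Thus $L\cap N$ is a free resolution of $X_i\cap N$, and extending scalars to $R$ gives back $L$. Hence the natural map $X_i^N\to X_i$ is an isomorphism and $\Tor_1^{R\cap N}(X_i\cap N,R)=0$.

Again by elementarity, $I\cap N$ is directed, every element of $X\cap N$ comes from $X_i\cap N$ for some $i\in I\cap N$, and an element of $X_i\cap N$ which vanishes in $X$ vanishes in $X_j$ for some $j\in I\cap N$. So $X\cap N=\varinjlim_{i\in I\cap N}(X_i\cap N)$. The lemma follows, since tensor products and $\Tor$ commute with direct limits.
\end{proof}

\begin{lem}\label{l:filtration}
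Let $(Q_\alpha)_{\alpha\le\tau}$ be a filtration of a module $Q$ which belongs to $N$, and put $G_\alpha=Q_{\alpha+1}/Q_\alpha$. If $\Tor_1^{R\cap N}(G_\alpha\cap N,R)=0$ for all $\alpha\in\tau\cap N$, then $Q^N$ is filtered by the modules $G_\alpha^N$ with $\alpha\in\tau\cap N$.
\end{lem}

\begin{proof}
The $(R\cap N)$-modules $Q_\alpha\cap N$, for $\alpha\le\tau$, form a filtration of $Q\cap N$. If $\alpha\in N$, its $\alpha$th factor is $G_\alpha\cap N$. If $\alpha\notin N$, this factor is zero, since an element of $(Q_{\alpha+1}\setminus Q_\alpha)\cap N$ would define $\alpha$. Now tensor with $R$. Continuity is preserved, and the successor maps remain injective by the hypothesis on $\Tor_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{i:main}]
Let $\G$ be the given generating set.

(1) If $M\in\cS^\perp$ is $\B$-periodic, then Theorem \ref{t:right} shows that $\G\subseteq{}^\perp M$. So $M\in\B$.

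(2) Let $0\to M\to P\to M\to0$ be exact, where $P\in\A$ and $M=\varinjlim_{i\in I}M_i$ with $M_i\in\cS$. Write $P$ as a direct summand of a module $Q$ filtered by $\G\cup\{R\}$. Present each factor of the filtration as the limit of a $d$-bounded system of strongly $\aleph_n$-presented modules, using a one-point system for $R$. Put $\mu=\aleph_n$. Call an elementary submodel $N$ of $H(\chi)$ \emph{admissible} if $\mu\cup\{\mu\}\subseteq N$ and the finite list of data just chosen belongs to $N$. This list consists of $R$, the exact sequence, the system for $M$, the splitting, the filtration, and the family of systems for its factors.

Let $N$ be admissible. By Lemmas \ref{l:model} and \ref{l:filtration}, $Q^N$ is filtered by limits of directed subsystems of $d$-bounded systems. Hence $Q^N\in\A_d$, and its direct summand $P^N$ lies in $\A_d$ too. By Lemma \ref{l:model} we have $M^N\cong M_{I\cap N}$, and the sequence
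\[
0\longrightarrow M^N\longrightarrow P^N\longrightarrow M^N\longrightarrow0
\]
is exact. So Lemma \ref{l:shift}(2) gives
\begin{equation}\label{eq:drop}
M_{I\cap N}\in\A_e\text{ for some }e<\omega\quad\Longrightarrow\quad M_{I\cap N}\in\A_d .
\end{equation}

We prove by induction on $|N|$ that $M_{I\cap N}\in\A_d$ for all admissible $N$. If $|N|=\mu$, this follows from Lemma \ref{l:small} and \eqref{eq:drop}. If $|N|>\mu$, the L\"owenheim--Skolem theorem exhibits $N$ as the union of a continuous chain $(N_\alpha)_{\alpha<|N|}$ of admissible submodels of smaller cardinality. The modules $M_{I\cap N_\alpha}$ lie in $\A_d$ and form a continuous system with limit $M_{I\cap N}$. By Lemma \ref{l:chain} this limit lies in $\A_{d+1}$, and so in $\A_d$ by \eqref{eq:drop}.

Taking $N=H(\chi)$ we obtain $M\in\A_d$. Since $P\in\A_0$, a last application of Lemma \ref{l:shift}(2) gives $M\in\A_0=\A$.
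\end{proof}

\section{Acyclic complexes and flaprojective modules}

We now specialize to cotorsion pairs generated by flat modules. For the flat cotorsion pair, statements (1) and (3) below are \cite[Theorems 4.1(2) and 4.3]{BCE}, and our derivation of (3) follows the argument given there.

\begin{thm}\label{t:flat}
Let $d<\omega$, and let $(\A,\B)$ be a hereditary cotorsion pair generated by a set of limits of $d$-bounded systems of finitely generated free modules.
\begin{enumerate}
\item An acyclic complex with components in $\B$ has cycles in $\B$.
\item An acyclic complex with components in $\A$ and flat cycles has cycles in $\A$.
\item Every chain map from a complex as in \textup{(2)} to a complex with components in $\B$ is null-homotopic.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) and (2), let $\cS$ be the class of finitely generated free modules. Apply Theorem \ref{i:main} to the product and to the direct sum of the cycles, respectively.

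For (3), let $\widetilde\A$ be the class of acyclic complexes with cycles in $\A$. Let $\dg\B$ be the class of complexes with components in $\B$ that receive only null-homotopic maps from $\widetilde\A$. These two classes form a complete cotorsion pair of complexes \cite[Theorem 3.5]{YL}. So a complex $C$ with components in $\B$ fits into an exact sequence $0\to C\to C'\to G\to0$ with $C'\in\dg\B$ and $G\in\widetilde\A$. This sequence splits in each degree, so $G$ has components in $\B$. By (1) the cycles of $G$ lie in $\A\cap\B$, so $G$ is contractible. Thus $C\to C'$ is a homotopy equivalence and $C\in\dg\B$. By (2), the source of our chain map lies in $\widetilde\A$.
\end{proof}

Since the hypothesis involves only generators, it is easy to verify for intersections of right-hand classes and after a change of rings.

\begin{cor}\label{c:flapro}
Let $(R_t\to A)_{t\in T}$ be a set of ring homomorphisms. Let $\B$ be the class of $A$-modules that are cotorsion over every $R_t$, and put $\A={}^\perp\B$. Then $(\A,\B)$ is a hereditary cotorsion pair satisfying the three conclusions of Theorem \ref{t:flat}. In particular, Theorem \ref{i:conj}\textup{(1)} holds.
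\end{cor}

\begin{proof}
If $G$ is a flat $R_t$-module, then $\Ext^i_A(G\otimes_{R_t}A,C)\cong\Ext^i_{R_t}(G,C)$ for all $A$-modules $C$. Hence $G\otimes_{R_t}A\in\A$. Moreover $\B=\G^\perp$, where $\G$ consists of the modules $G\otimes_{R_t}A$, with $t\in T$ and $G$ in a generating set for the flat cotorsion pair over $R_t$. The class $\B$ is closed under cokernels of monomorphisms, so the pair is hereditary.

Write such a $G$ as $\varinjlim_{i\in I}G_i$, with each $G_i$ finitely generated free. For a directed $J\subseteq I$, the limit of $(G_i\otimes_{R_t}A)_{i\in J}$ is $G_J\otimes_{R_t}A$, and this lies in $\A$ because $G_J$ is flat. So the system $(G_i\otimes_{R_t}A)_{i\in I}$ is $0$-bounded.
\end{proof}

\begin{rem}
By \cite[Theorem 0.3]{Prel}, it follows that for every ring homomorphism $R\to A$, the inclusion of the $R$-cotorsion $A$-modules into all $A$-modules induces an equivalence of Becker contraderived categories.
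\end{rem}

\section{Periodic modules over a Boolean ring}\label{s:boolean}

From now on $k$ is the field with two elements, $\otimes$ means $\otimes_k$, and $\kappa=\aleph_\omega$. For an ordinal $t<\kappa$, let $n(t)$ be the least $n$ with $t<\omega_n$. Let $D_t$ be the $k$-algebra with basis consisting of $1$ and pairwise orthogonal idempotents $a_{t,\xi}$, where $\xi<\omega_{n(t)}$. For $U\subseteq\kappa$ put
\[
D(U)=\bigotimes_{t\in U}D_t,\qquad D=D(\kappa),
\]
an infinite tensor product being the union of the finite ones. This is the ring used by Dai and Hu \cite{DH}. It is Boolean of cardinality $\kappa$, and $|D(\omega_n)|=\aleph_n$. All $D$-modules are flat.

We regard $k$ as a $D$-module on which every $a_{t,\xi}$ acts as zero, and we write $k=D/\m$. This module is injective, being the $k$-dual of a flat module. The \emph{support} of an element $b\in D$ is the smallest set $U$ with $b\in D(U)$; it is finite. The support of an element of a free module with a fixed basis is the union of the supports of its coordinates. No nonzero $b\in D$ is killed by $\m$, since $ba_{t,0}\neq0$ for $t\notin\supp b$. Consequently $D\to k$ does not split, and
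\begin{equation}\label{eq:nonsplit}
\Ext^1_D(k,\m)\neq0 .
\end{equation}

\subsection{Locally projective modules}
Put $e_t=a_{t,0}$, and let $\cL$ be the class of $D$-modules $F$ such that $Fe_t$ is projective for all $t<\kappa$. Note that $k\in\cL$. For this particular module, the next theorem is the analogue of the result on group algebras in \cite[Corollary 6.9]{DKLT}.

\begin{thm}\label{t:local}
If $F\in\cL$ and $P$ is projective, then $\Ext^i_D(F,P)=0$ for all $i\geq1$.
\end{thm}

\begin{proof}
The class $\cL$ is closed under syzygies, so we may assume that $i=1$ and that $P$ is free.

We first reduce to modules of cardinality at most $\kappa$. By Kaplansky's theorem, each $Fe_t$ has a decomposition into countably generated summands; fix one. Call a submodule $F'\subseteq F$ \emph{closed} if, for each $t$, the module $F'e_t$ is the sum of some of the chosen summands of $Fe_t$. Sums of closed submodules are closed. Each element of $F$ lies in a closed submodule of cardinality at most $\kappa$: start with the submodule $F'$ it generates, add for each $t$ all summands in which an element of $F'e_t$ has a nonzero component, and repeat $\omega$ times. So $F$ has a filtration by closed submodules whose factors lie in $\cL$ and have cardinality at most $\kappa$. By Eklof's Lemma we may assume $|F|\le\kappa$. Every element of $\Ext^1_D(F,P)$ then comes from a free summand of $P$ of rank at most $\kappa$. It therefore suffices to split an exact sequence
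\[
0\longrightarrow P\longrightarrow E\longrightarrow F\longrightarrow0
\]
in which $P$ is free and $|E|\le\kappa$. Write $E$ as an increasing union of subsets $E_n$ with $|E_n|\le\aleph_n$.

For each $t$, the module $Ee_t$ is the direct sum of $Pe_t$ and a projective module. A dual basis of the latter gives elements $u_{t,j}\in E$ and homomorphisms $r_t\colon E\to P$ and $f_{t,j}\colon E\to D$ such that
\begin{equation}\label{eq:basis}
xe_t=r_t(x)+\sum_ju_{t,j}f_{t,j}(x)\qquad(x\in E).
\end{equation}
Here the sum is finite for each $x$, and $r_t(p)=pe_t$ and $f_{t,j}(p)=0$ for $p\in P$. Let $S_t(x)$ be the union of the supports of $r_t(x)$ and of all the $f_{t,j}(x)$. This set is finite.

Let $\rho_t$ be the ring endomorphism of $D$ which fixes $D(\kappa\setminus\{t\})$, sends $e_t$ to $1$, and sends the other $a_{t,\xi}$ to $0$. Let it act on $P$ coordinatewise. Then $\rho_t(pe_t)=\rho_t(p)$, and $\rho_t(p)=p$ if $t\notin\supp p$. Call a map $g\colon E\to P$ a \emph{$t$-retraction} if it is $D(\kappa\setminus\{t\})$-linear and fixes every $p\in P$ with $t\notin\supp p$. For an arbitrary map $g\colon E\to P$, the formula
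\[
g^t(x)=\rho_t\Bigl(r_t(x)+\sum_jg(u_{t,j})f_{t,j}(x)\Bigr)
\]
defines a $t$-retraction. Suppose that $g$ is an $s$-retraction with $s\neq t$, and that $s\notin S_t(x)$. By \eqref{eq:basis}, the expression in parentheses is then $g(xe_t)=g(x)e_t$. Hence
\begin{equation}\label{eq:agree}
g^t(x)=g(x)\quad\text{if } s\notin S_t(x)\text{ and }t\notin\supp g(x).
\end{equation}

Put $S_t(E_n)=\bigcup_{x\in E_n}S_t(x)$. This set has cardinality at most $\aleph_n$, so its intersection with $\omega_{n+1}$ is bounded in $\omega_{n+1}$. There are only $\aleph_{n+1}$ possible bounds. So we can find $\beta_n<\omega_{n+1}$ and a set $W_{n+1}\subseteq\omega_{n+2}$ of cardinality $\aleph_{n+2}$ such that
\[
S_t(E_n)\cap\omega_{n+1}\subseteq\beta_n\qquad\text{for all }t\in W_{n+1}.
\]
Put $W_0=\omega_1$, $g_{-1}=0$ and $E_{-1}=\varnothing$. Recursively, choose $t_n\in W_n$ such that $t_n\geq\max(\beta_n,\omega_n)$ and $t_n\notin\supp g_{n-1}(x)$ for all $x\in E_{n-1}$, and put $g_n=(g_{n-1})^{t_n}$. The choice is possible because $|W_n|=\aleph_{n+1}$ and at most $\aleph_n$ ordinals are excluded.

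The $t_n$ are pairwise distinct. Since $\beta_n\le t_n<\omega_{n+1}$ and $t_{n+1}\in W_{n+1}$, we have $t_n\notin S_{t_{n+1}}(E_n)$. By \eqref{eq:agree}, $g_{n+1}$ and $g_n$ agree on $E_n$. So for each $x\in E$ the sequence $g_n(x)$ is eventually constant; call its final value $g(x)$. The support of an element of $D$ or of $P$ avoids $t_n$ for all large $n$. Therefore $g$ is $D$-linear and is the identity on $P$.
\end{proof}

This already disposes of the second conjecture.

\begin{thm}\label{t:relcot}
There are rings $R\subseteq A$ of cardinality $\aleph_\omega$, with $A_R$ projective, and an acyclic complex of $A/R$-cotorsion modules with a cycle that is not $A/R$-cotorsion.
\end{thm}

\begin{proof}
Put $\Gamma=\kappa\cup\{*\}$ and $e_*=1$. Consider the $\Gamma\times\Gamma$ matrices with finitely many nonzero entries whose $(i,j)$ entry lies in $e_ie_jD$. Let $A$ be the $k$-algebra obtained from them by adjoining an identity. Write $[b]_{ij}$ for the matrix with the single entry $b$ in position $(i,j)$, and put $\epsilon=[1]_{**}$ and $\epsilon_t=[e_t]_{tt}$. Let $R$ be the subalgebra spanned by $1$, $\epsilon$ and the $[e_tD]_{tt}$ with $t<\kappa$. It is commutative. We have
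\[
A=R\oplus[\m]_{**}\oplus\bigoplus_{i\neq j}[e_ie_jD]_{ij}
\]
as right $R$-modules. The summands in column $*$ are direct sums of copies of $\epsilon R=k\epsilon$, and $[e_ie_tD]_{it}\cong[e_ie_t]_{tt}R$. So $A_R$ is projective.

Identify $\epsilon A\epsilon$ with $D$. The $D$-module $A\epsilon\cong\bigoplus_ie_iD$ is projective. Hence $H=\Hom_D(A\epsilon,-)$ is an exact functor from $D$-modules to $A$-modules, and
\[
\Ext^1_A(X,H(N))\cong\Ext^1_D(X\epsilon,N).
\]
Suppose that the $A$-module $X$ is projective over $R$. Then $X\epsilon_t$ is projective over $\epsilon_tR\cong e_tD$. Multiplication by $[e_t]_{*t}$ is an isomorphism $(X\epsilon)e_t\to X\epsilon_t$ of $e_tD$-modules. Thus $X\epsilon\in\cL$. By Theorem \ref{t:local}, $H(N)$ is $A/R$-cotorsion whenever $N$ is projective. The same holds if $N$ is injective.

Take a free resolution $\cdots\to Q_1\to Q_0\to k\to0$ with $Q_0=D$, and apply $H$. We obtain an acyclic complex of $A/R$-cotorsion modules which has $H(\m)$ as a cycle. The $A$-module $X=k\otimes_D\epsilon A$ is flat, because $k$ is flat over $D$. Since $ke_t=0$ for all $t<\kappa$, we have $X=X\epsilon\cong k$, so $X$ is isomorphic over $R$ to the projective module $\epsilon R$. By \eqref{eq:nonsplit}, $\Ext^1_A(X,H(\m))\neq0$.
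\end{proof}

\begin{rem}
The cardinality of $R$ is as small as possible. Suppose that $A_R$ is projective and $|R|\le\aleph_n$. The flat $A$-modules which are projective over $R$ are closed under syzygies, so they generate a hereditary cotorsion pair $(\A,\B)$. They include the $(n+1)$st syzygies of all flat $A$-modules. So every direct system of free $A$-modules is $(n+1)$-bounded, and Theorem \ref{t:right} shows that every $\B$-periodic module lies in $\B$.
\end{rem}

\subsection{Modules with selectors}
A $D(U)$-module $E$ \emph{has selectors} if for each $t\in U$ there is an endomorphism $s_t$ of $E$ which is the identity on $Ea_{t,\xi}$ for even $\xi$ and is zero on $Ea_{t,\xi}$ for odd $\xi$. The module $k$ has selectors, namely the zero maps. An injective module $E$ has selectors, obtained by extending the evident endomorphism of $\bigoplus_\xi Ea_{t,\xi}$.

Let $\Phi$ be an additive endofunctor of the category of $k$-vector spaces. Inclusions of subspaces split, so we may regard $\Phi(V')$ as a subspace of $\Phi(V)$ when $V'\subseteq V$. We say that $\Phi$ is \emph{countably based} if $\Phi(V)$ is always the union of the $\Phi(V')$ with $V'$ countable. Quotients of countably based functors are countably based, and so is $V\mapsto\Phi(V\otimes C)$ for any vector space $C$. Applying $\Phi$ to the multiplication maps makes $\Phi(D(U))$ a $D(U)$-module. The functors $V\mapsto V^{(J)}$ give the free modules.

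For $\Phi$ the identity and $E$ injective, the next theorem is due to Dai and Hu \cite{DH}. The comparison of two evaluation maps at the end of its proof also appears in their argument.

\begin{thm}\label{t:selectors}
If the $D$-module $E$ has selectors and $\Phi$ is countably based, then $\Ext^i_D(E,\Phi(D))=0$ for all $i\geq0$.
\end{thm}

\begin{proof}
We begin with a general observation. Let $D'$ and $C$ be $k$-algebras, and let $E$ and $P$ be $D'\otimes C$-modules with $\Ext^i_{D'}(E,P)=0$ for $i<m$. Then
\begin{equation}\label{eq:res}
\Ext^i_{D'\otimes C}(E,P)\longrightarrow\Ext^i_{D'}(E,P)\quad\text{is injective for }i\le m .
\end{equation}
Indeed, the exact sequence $0\to E_1\to E\otimes C\to E\to0$ splits over $D'$, so $E_1$ satisfies the same hypothesis as $E$. The kernel of the map in \eqref{eq:res} is a quotient of $\Ext^{i-1}_{D'\otimes C}(E_1,P)$, which vanishes by induction on $i$.

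In view of \eqref{eq:res}, it is enough to prove the following for each $m$: if the $D(\omega_m)$-module $E$ has selectors and $\Phi$ is countably based, then $\Ext^i_{D(\omega_m)}(E,\Phi(D(\omega_m)))=0$ for $i<m$. For $m=0$ there is nothing to prove. Assume the statement for $m$, and put
\[
D'=D(\omega_m),\qquad C=D(\omega_{m+1}\setminus\omega_m),\qquad P=\Phi(D'\otimes C).
\]
Let $E$ be a $D'\otimes C$-module with selectors. The inductive hypothesis applies to the $D'$-module $P$. By \eqref{eq:res}, we need only show that each $c\in\Ext^m_{D'\otimes C}(E,P)$ restricts to zero in $\Ext^m_{D'}(E,P)$.

The module $E$ is the directed union of its $D'$-submodules $E'$ of cardinality at most $\aleph_m$ that are closed under the $s_t$ with $t<\omega_m$. For these, $\Ext^q_{D'}(E',P)=0$ when $q<m$. The spectral sequence $\varprojlim^{(p)}\Ext^q_{D'}(E',P)\Rightarrow\Ext^{p+q}_{D'}(E,P)$ \cite[Th\'eor\`eme 4.2]{Jen} therefore gives
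\[
\Ext^m_{D'}(E,P)\cong\varprojlim\Ext^m_{D'}(E',P).
\]
So fix one such $E'$, with inclusion $\iota\colon E'\to E$. We must show that $w=\iota^*c$ is zero.

Consider the functor $\Psi(V)=\Ext^m_{D'}(E',\Phi(D'\otimes V))$, so that $w\in\Psi(C)$. The module $E'$ is strongly $\aleph_m$-presented and $\Phi$ is countably based. Representing classes by cocycles, we see that every element of $\Psi(C)$ lies in $\Psi(V)$ for some $V\subseteq C$ with $|V|\le\aleph_m$. Hence there is $t\in\omega_{m+1}\setminus\omega_m$ with $w\in\Psi(C')$, where $C'$ is the tensor product of all factors of $C$ except $D_t$. Put $v=(s_t\iota)^*c\in\Psi(C)$ and write $a_\xi=a_{t,\xi}$. Multiplication by $a_\xi$ on $E$ and on $P$ induces the same endomorphism of $\Ext^m_{D'\otimes C}(E,P)$. Therefore $va_\xi=wa_\xi$ for even $\xi$, and $va_\xi=0$ for odd $\xi$.

Let $\pi_\xi$ be the ring endomorphism of $C$ which fixes $C'$, sends $a_\xi$ to $1$, and sends the other $a_\eta$ to $0$. We use the same symbol for $\Psi(\pi_\xi)$. Then $\pi_\xi(w)=w$, and $\pi_\xi(ya_\xi)=\pi_\xi(y)$ for all $y\in\Psi(C)$. Choose $V\subseteq C$ with $|V|\le\aleph_m$ and $v\in\Psi(V)$. Each element of $V$ involves only finitely many of the $\aleph_{m+1}$ idempotents $a_\xi$. So there are an even $\xi$ and an odd $\eta$ such that $\pi_\xi$ and $\pi_\eta$ agree on $V$. Now
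\[
w=\pi_\xi(wa_\xi)=\pi_\xi(va_\xi)=\pi_\xi(v)=\pi_\eta(v)=\pi_\eta(va_\eta)=0.\qedhere
\]
\end{proof}

\begin{thm}\label{t:sharp}
Let $\G$ be a set of representatives of the $D$-modules $G$ with $|G|\le\aleph_\omega$ such that $\Ext^i_D(G,P)=0$ for all $i\geq1$ and all projective $P$. The cotorsion pair $(\A,\B)$ generated by $\G$ has the properties stated in Theorem \ref{i:sharp}.
\end{thm}

\begin{proof}
The modules in $\G$ are flat and strongly $\aleph_\omega$-presented. The set $\G$ is closed under syzygies, so the pair is hereditary. All projective modules lie in $\B$. By Theorem \ref{t:selectors}, every module with selectors of cardinality at most $\kappa$ lies in $\A$.

In particular $k\in\A$, so $\m\notin\B$ by \eqref{eq:nonsplit}. But $\m$ is a cycle of the acyclic complex $\cdots\to Q_1\to D\to k\to0$, whose components are free or injective. The product of its cycles is $\B$-periodic and is not in $\B$.

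The ideal $\mathfrak a=\bigoplus_{\xi<\omega}a_{0,\xi}D$ is projective and not finitely generated. So $\Ext^1_D(D/\mathfrak a,\mathfrak a)\neq0$, and $D/\mathfrak a\notin\A$. Every module of cardinality at most $\kappa$ embeds in a module with selectors of cardinality at most $\kappa$: embed it in an injective module and close it under the maps $s_t$. Thus $D/\mathfrak a$ has a coresolution by modules in $\A$. Splicing this with a free resolution and summing the cycles, we obtain a flat $\A$-periodic module which is not in $\A$.
\end{proof}

\section{Gorenstein modules}

We construct totally acyclic complexes by combining the ring $D$ with an acyclic complex that stops on the left. The tensor product in part (1) below is the one used by Zhang \cite{Zha}. The boundedness of the second factor is what will make a cycle flat.

\begin{prop}\label{p:transfer}
Let $\Lambda$ be a countable $k$-algebra, and let
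\[
Y=(0\to Y_0\to Y_{-1}\to Y_{-2}\to\cdots)
\]
be an acyclic complex of countable flat $\Lambda$-modules. Suppose that $Y\otimes_\Lambda S$ is not acyclic for some left $\Lambda$-module $S$. Put $R=D\otimes\Lambda$. Then:
\begin{enumerate}
\item There is a flat Gorenstein projective right $R$-module which is not projective.
\item There is an absolutely pure Gorenstein injective left $R$-module which is not injective.
\end{enumerate}
\end{prop}

\begin{proof}
Choose an epimorphism onto $Y$ from a contractible complex of countable free modules concentrated in nonpositive degrees. Its kernel has projective components, since each $Y_j$ has projective dimension at most $1$. The kernel also satisfies the hypotheses on $Y$, because the resulting short exact sequence of complexes stays exact after tensoring with $S$. So we may assume that each $Y_j$ is projective. Note that $Y$ is contractible as a complex of vector spaces. We shall twice use that the inverse limit of a sequence of acyclic complexes with surjective transition maps is acyclic.

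(1) Let $Q$ be a free resolution of the $D$-module $k$, and put $X=Q\otimes Y$. This is an acyclic complex of projective $R$-modules. For any set $J$ we have
\[
\Hom_R(X,R^{(J)})\cong\Hom_D(Q,W),\qquad W=\Hom_\Lambda(Y,D\otimes\Lambda^{(J)}).
\]
The complex $W$ lives in nonnegative degrees. It is the value at $D$ of the complex of functors $V\mapsto\Hom_\Lambda(Y,V\otimes\Lambda^{(J)})$, whose components are countably based because each $Y_j$ is countable. So every component of the truncation
\[
W^{(m)}=\bigl(0\to\Coker(W_{m+1}\to W_m)\to W_{m-1}\to\cdots\to W_0\to0\bigr)
\]
has the form $\Phi(D)$ with $\Phi$ countably based. By Theorem \ref{t:selectors}, applied to $E=k$, the complex $\Hom_D(Q,W^{(m)})$ is acyclic. These complexes form a sequence with surjective transition maps and inverse limit $\Hom_D(Q,W)$. Hence $X$ is totally acyclic.

Let $N$ be a left $R$-module and put $Z=Y\otimes_\Lambda N$. This complex of $D$-modules lives in nonpositive degrees, so it is the union of its bounded subcomplexes
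\[
Z^{(m)}=\bigl(0\to Z_0\to\cdots\to Z_{-m+1}\to\Ker(Z_{-m}\to Z_{-m-1})\to0\bigr).
\]
All $D$-modules are flat, so $-\otimes_DZ$ preserves quasi-isomorphisms. Therefore
\[
H_i(X\otimes_RN)\cong H_i(Q\otimes_DZ)\cong H_i(k\otimes_DZ).
\]
These groups vanish for $i>0$, which says that the Gorenstein projective module $G=\Coker(X_1\to X_0)$ is flat. For $N=k\otimes S$ we have $k\otimes_DZ\cong Y\otimes_\Lambda S$, which is not acyclic. So $X$ is not contractible, and $G$ is not projective.

(2) Let $I=(0\to I_0\to I_{-1}\to\cdots)$ be an injective resolution of the $D$-module $D$, and put $X=\Hom_k(Y,I)$. This is an acyclic complex of left $R$-modules. For every left $R$-module $N$,
\begin{equation}\label{eq:adj}
\Hom_R(N,X)\cong\Hom_D(Y\otimes_\Lambda N,I).
\end{equation}
The right-hand side is an exact functor of $N$ in each degree, so the components of $X$ are injective.

Suppose that $N$ is injective. Extending from the $R$-submodules $\bigoplus_\xi a_{t,\xi}N$, we find selectors on $N$ which are $R$-linear. They induce selectors on the components of $Z=Y\otimes_\Lambda N$ which commute with the differential. Thus all components of the bounded complexes $Z^{(m)}$ have selectors. By Theorem \ref{t:selectors}, each $\Hom_D(Z^{(m)},I)$ is acyclic. Passing to the inverse limit and using \eqref{eq:adj}, we see that $X$ is totally acyclic.

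Suppose next that $N$ is finitely presented. Then $N\cong D\otimes_{D'}N'$ for a finite subring $D'\subseteq D$ and a left $D'\otimes\Lambda$-module $N'$. The ring $D'$ is semisimple, so $D\to I$ is a homotopy equivalence over $D'$. By \eqref{eq:adj}, $\Hom_R(N,X)$ is isomorphic to $\Hom_{D'}(Y\otimes_\Lambda N',I)$, and hence homotopy equivalent to $\Hom_{D'}(Y\otimes_\Lambda N',D)$. The last complex is zero in negative degrees. So the Gorenstein injective module $G=Z_0X$ satisfies
\[
\Ext^1_R(N,G)\cong H_{-1}\Hom_R(N,X)=0,
\]
and $G$ is absolutely pure.

Finally take $N=D\otimes S$. By \eqref{eq:adj}, $\Hom_R(N,X)\cong\Hom_k(Y\otimes_\Lambda S,I)$. This is homotopy equivalent to $\Hom_k(Y\otimes_\Lambda S,D)$, which is not acyclic. So $X$ is not contractible, and $G$ is not injective.
\end{proof}

It remains to find suitable pairs $(\Lambda,Y)$. Noncommutative examples are known; see Positselski \cite{Pbdd}, which includes one due to Canonaco. The following variant of these is coherent.

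\begin{example}\label{e:coh}
Let $\Lambda$ have a basis consisting of $1$, orthogonal idempotents $f_j$, and elements $x_j=f_{j+1}x_jf_j$, for $j\geq0$, with all products $x_ix_j$ equal to zero. Put $Y_{-j}=f_j\Lambda$, and let the differential be left multiplication by $x_j$. The module $f_0\Lambda$ has basis $f_0$, and for $j\geq1$ the module $f_j\Lambda$ has basis $f_j,x_{j-1}$. So $Y$ is acyclic. Let $S$ be the one-dimensional left module on which $f_0$ acts as the identity. Then $Y\otimes_\Lambda S$ is $k$, concentrated in degree $0$.

The ring $\Lambda$ is two-sided coherent. Indeed, a finite matrix over $\Lambda$ commutes with $f=f_0+\dots+f_m$ for large $m$, and its product with $1-f$ is $1-f$ times a matrix over $k$. Since $f\Lambda$ and $\Lambda f$ are finite, its kernel on either side is finitely generated. A finite matrix over $D\otimes\Lambda$ is defined over $D'\otimes\Lambda$ for a finite subring $D'\subseteq D$. The latter ring is a finite product of copies of $\Lambda$, and $D\otimes\Lambda$ is flat over it on both sides. Hence $D\otimes\Lambda$ is two-sided coherent too.
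\end{example}

To imitate this complex over a commutative ring, we replace the orthogonal idempotents by nonzero flat modules whose tensor products vanish.

\begin{example}\label{e:comm}
Let $K=k[z_0,z_1,\dots]/(z_0^2,z_1^2,\dots)$. For a set $U$ of variables, let $F(U)$ be the direct limit of copies of $K$ indexed by the finite subsets $\sigma\subseteq U$, where the map from $\sigma$ to $\sigma'\supseteq\sigma$ is multiplication by the product of the variables in $\sigma'\setminus\sigma$. The $K$-module $F(U)$ is countable and flat. It is nonzero, because squarefree monomials are nonzero in $K$. If $U$ and $U'$ are disjoint, then $F(U)\otimes_KF(U')\cong F(U\cup U')$. If $U\cap U'$ is infinite, then $F(U)\otimes_KF(U')=0$: any stage of the limit is killed by adding a new common variable $z$ to both index sets, which multiplies by $z^2=0$.

Partition the variables into infinite sets $U_1,U_2,\dots$, and put $G_m=F(U_m)$ for $m\geq1$ and $F_j=F(\bigcup_{m>j}U_m)$ for $j\geq0$. Then
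\[
F_j\cong F_{j+1}\otimes_KG_{j+1},\qquad F_j\otimes_KG_m=0\quad\text{for }m>j .
\]
Form the tensor product over $K$ of the trivial extensions $K\ltimes G_m$ for $m\geq1$. Let $\Lambda$ be its quotient by the ideal generated by all $G_mG_{m+1}$. This is a countable commutative ring. We have $\Lambda=\bigoplus_\tau G_\tau$, where $\tau$ runs over the finite sets of positive integers containing no two consecutive ones, and $G_\tau$ is the tensor product over $K$ of the $G_m$ with $m\in\tau$. Consider the countable flat $\Lambda$-modules
\[
Y_{-j}=F_j\otimes_K\Lambda=\bigoplus_{\tau\subseteq\{1,\dots,j\}}F_j\otimes_KG_\tau\qquad(j\geq0).
\]
Multiplication in $\Lambda$ gives $\Lambda$-linear maps
\[
Y_{-j}\cong F_{j+1}\otimes_KG_{j+1}\otimes_K\Lambda\longrightarrow F_{j+1}\otimes_K\Lambda=Y_{-j-1}.
\]
This map kills the summand indexed by $\tau$ if $j\in\tau$. Otherwise it carries that summand isomorphically onto the one indexed by $\tau\cup\{j+1\}$. So the first map is injective, and for $j\geq1$ both the kernel and the image in $Y_{-j}$ consist of the summands with $j\in\tau$. Thus $Y$ is an acyclic complex. Let $S=K$, regarded as the quotient of $\Lambda$ by all the $G_m$. Then $Y\otimes_\Lambda S$ has the nonzero components $F_j$ and zero differential, so it is not acyclic.
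\end{example}

\begin{thm}\label{t:gor}
There are a commutative ring and a two-sided coherent ring, both of cardinality $\aleph_\omega$, over each of which some flat Gorenstein projective module is not projective and some absolutely pure Gorenstein injective module is not injective.
\end{thm}

\begin{proof}
Apply Proposition \ref{p:transfer}. For the commutative ring take $D\otimes\Lambda$, with $\Lambda$ as in Example \ref{e:comm}. For the coherent ring take $R\times R^{\mathrm{op}}$, where $R=D\otimes\Lambda$ and $\Lambda$ is as in Example \ref{e:coh}.
\end{proof}

\begin{rem}
If $|R|<\aleph_\omega$, then flat modules have finite projective dimension, so flat Gorenstein projective modules are projective. If in addition $R$ is right coherent, then absolutely pure modules have finite injective dimension \cite[Proposition 2.3]{Pcoh}, so absolutely pure Gorenstein injective modules are injective. Hence $\aleph_\omega$ is the least possible cardinality for the first example, and the least possible among coherent rings for the second.
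\end{rem}

We have not obtained commutativity and coherence at the same time.

\begin{ques}
Is every flat Gorenstein projective module over a commutative coherent ring projective? Is every absolutely pure Gorenstein injective module over such a ring injective?
\end{ques}

\end{document}
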